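# Quantum braid Floer homology without neck stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anghel and Juhász constructed a triply graded braid invariant that has a spectral sequence to knot Floer homology and whose Euler characteristic specialises to the Alexander and Jones polynomials. We give a short proof of their theorem. An elementary inequality replaces their neck-stretching analysis: a cycle of two families of disjoint planar arcs with non-negative winding numbers has non-negative writhe. The two specialisations follow from one $4\times4$ matrix. The proof works for every admissible almost complex structure. It also computes the invariant, since the differential vanishes when the diagram has no empty bigon.

## 1. Introduction

### 1.1 The construction

We recall the definitions of [AJ], writing $t$ for their variable $x$. Let $n\ge1$, and let $\beta\in B_{n+1}$ have as its closure a knot $K$. Write $\operatorname{wr}$ for the writhe (exponent sum) of a braid.

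Take $n+1$ circles in the unit disc, centred at the origin and numbered $0,\dots,n$ from the outside in. The $i$-th circle meets the horizontal axis at $z_i$ on the left and $w_i$ on the right. Its lower half is $a_i$, oriented from $z_i$ to $w_i$, and its upper half is $c_i$. Let $O_i$ be a thin disc neighbourhood of $c_i$, and orient $b_i=\partial O_i$ anticlockwise.

Represent $\beta$ by a diffeomorphism $f$ supported in the left half-disc, where $\sigma_i$ exchanges $z_{i-1}$ and $z_i$ anticlockwise. We assume that the *red arcs* $f(a_1),\dots,f(a_n)$ are transverse to the *blue circles* $b_1,\dots,b_n$. Attach a tube to $S^2$ at the two ends of each red arc, and close the arc over its tube to get an $\alpha$-curve. With the blue circles and the base points $w=w_0$ and $z=f(z_0)$, this gives a diagram $\mathcal H$ on a surface $\Sigma$.

A *generator* $\mathbf x$ is a set of $n$ crossings, one on each red arc and one on each blue circle. Let $\operatorname{sgn}(\mathbf x)$ be the intersection sign of the two Heegaard tori at $\mathbf x$. The only crossings in the right half-plane are the points $x_i^0\in a_i\cap b_i$, which form a generator $\mathbf x^0$. Put
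$$T(\mathbf x)=\{i: x_i^0\notin\mathbf x\},\qquad W(\mathbf x)=\sum_{x_i^0\in\mathbf x}\bigl(3(n-i)+1\bigr).$$

For $1\le i\le n$, place $q_i$ next to $x_i^0$, below $a_i$ and outside $O_i$, and place $h_i$ on the $i$-th tube. Place $q_0$ next to $w$.

Let $D(\mathbf x,\mathbf y)$ be the domain with multiplicity zero at $w$ whose boundary runs from $\mathbf x$ to $\mathbf y$ along the $\alpha$-curves and back along the blue circles. For such a domain $D$, let $n_{\mathbf q}$ and $n_{\mathbf h}$ be its total multiplicities at $q_0,\dots,q_n$ and at $h_1,\dots,h_n$. Let $n_{\mathbf x}$ be the sum of its average multiplicities at the points of $\mathbf x$, and let $e$ be its Euler measure. Set
$$\delta(D)=n_{\mathbf x}(D)+n_{\mathbf y}(D)-e(D)-2n_{\mathbf h}(D).$$
The *quantum Alexander grading* is
$$A^q(\mathbf x)=\operatorname{wr}\beta+n+(\delta+n_{\mathbf q})\bigl(D(\mathbf x,\mathbf x^0)\bigr)+W(\mathbf x)-W(\mathbf x^0).$$

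Let $\partial$ be the differential of $\widehat{CFK}(\mathcal H)$ over $\mathbb F_2$, and let $A$ and $M$ be the Alexander and Maslov gradings. Put
$$P=A^q-W,\qquad \Omega^q_\beta(t,d)=(-1)^{n(n+1)/2}\sum_{\mathbf x}\operatorname{sgn}(\mathbf x)\,t^{A(\mathbf x)}d^{A^q(\mathbf x)}.$$

### 1.2 Results

**Theorem A.** *The following hold for every representative $f$ and every generic admissible almost complex structure $J$.*

1. *$\mathcal H$ is a doubly pointed Heegaard diagram of $K$.*
2. *The differential $\partial$ increases neither $P$ nor $-W$. The part $\partial^q$ preserving both is a differential, and its homology $\mathrm{qHFB}(\beta)$ is graded by $(A,A^q,M)$.*
3. *The filtration $P-W$ gives a spectral sequence with $E^1=\mathrm{qHFB}(\beta)$ converging to $\widehat{HFK}(K)$.*
4. *The triply graded homotopy type of $(\widehat{CFK}(\mathcal H),\partial^q)$ depends only on $\beta$. The generator $\mathbf x^0$ represents a non-zero class $\Theta(\beta)$, which the equivalences preserve.*
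5. *The graded Euler characteristic of $\mathrm{qHFB}(\beta)$ is $\Omega^q_\beta(t,d)=\Omega'_\beta(t,-d)$, where $\Omega'_\beta$ is Anghel's intersection polynomial. Moreover $A(\mathbf x^0)=(\operatorname{wr}\beta+n)/2$, and, with $\overline K$ the mirror of $K$,*
$$\Omega^q_\beta(t,1)=\Delta_K(t),\qquad \Omega^q_\beta(t,-t^{-1})=V_{\overline K}(t).$$
6. *In general, $\mathrm{qHFB}$ is invariant under neither conjugation nor stabilisation.*

A *region* is a component of the complement of the red arcs and blue circles in the plane. An *empty bigon* is a region in the left half-plane that is a disc bounded by one red edge and one blue edge, with no $z_j$ in its closure. Any $f$ that minimises the number of crossings has no empty bigon.

**Theorem B.** *If there is no empty bigon, then $\partial^q=0$. Hence, for such $f$, the dimension of $\mathrm{qHFB}(\beta)$ is the permanent of the matrix $\bigl(|f(a_j)\cap b_i|\bigr)_{1\le j,i\le n}$.*

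### 1.3 Previous work and what is new

Theorem A is due to Anghel and Juhász [AJ], for $J$ sufficiently stretched along the tubes. I know of no other proof. Theirs has two substantial ingredients beyond standard Floer theory.

- **The inequality $\delta\ge0$ for holomorphic curves.** They prove it by SFT neck-stretching compactness [AJ, Proposition 8.5]. Invariance requires further versions, uniform in one- and two-parameter families with moving boundary conditions [AJ, Remark 8.7]. We show that the inequality holds for *every non-negative domain*, by removing bigons (Lemma 2). This treats differentials, continuation maps and homotopies at once.
- **Anghel's theorem on the specialisations of $\Omega'_\beta$.** This comes from her model for $U_q(\mathfrak{sl}_2)$ invariants [An1]. The skein-theoretic proof in [An2] still takes conjugation invariance from [An1]. We prove the specialisations directly in Section 4.

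Lemma 2, the removal of the restriction on $J$, and Theorem B appear to be new. No result of [AJ], [An1] or [An2] is used.

Several ideas are borrowed. The bridge-diagram argument for part 1 is standard, and the use of continuation maps follows [AJ]. Lemma 1 is a planar form of the diagonal formula of Rasmussen [R] and Lipshitz [L], proved here by Hopf's secant argument. Section 4 cuts arcs into pieces as in Bigelow's work [B] on Lawrence's representations, and uses Hecke algebras and partial traces as in Jones [J] and Turaev [T]. The count in Section 5 is in the spirit of Sarkar–Wang [SW].

### 1.4 Standard facts used

**(F1)** [OS1, OS2, R, L] In a doubly pointed diagram of a knot in $S^3$, the domain $D=D(\mathbf x,\mathbf y)$ exists and is unique, and $A(\mathbf x)-A(\mathbf y)=n_z(D)$. The signs $(-1)^{M(\mathbf x)}$ and $\operatorname{sgn}(\mathbf x)$ agree up to an overall sign, and $\sum_{\mathbf x}(-1)^{M(\mathbf x)}t^{A(\mathbf x)}=\Delta_K(t)$. If $\mathbf y$ occurs in $\partial\mathbf x$, then
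$$D\ge0,\qquad n_z(D)=0,\qquad n_{\mathbf x}(D)+n_{\mathbf y}(D)+e(D)=1.$$

**(F2)** [OS1, Lemma 3.2 and §§6–7; OS2; L, §9] A Hamiltonian isotopy of the $\alpha$-curves, supported in a disc $U$ missing $w$ and $z$, induces $(A,M)$-graded continuation maps in both directions. They are inverse up to chain homotopy. The maps and homotopies count holomorphic strips with $n_w=n_z=0$, and these strips have non-negative multiplicity at a chosen point outside $U$ in each region not contained in $U$. The same holds for a change of $J$, with $U=\emptyset$.

**(F3)** [J, §4] The Hecke algebra of $B_{n+1}$ is spanned by the braids $\gamma$ and $\gamma\sigma_n\gamma'$ with $\gamma,\gamma'\in B_n$.

We also use the skein relations for $\Delta$ and $V$.

## 2. A planar inequality

Let $X$ and $Y$ be $n$-point subsets of the plane. A *relay* consists of $n$ disjoint red paths from $X$ to $Y$ and $n$ disjoint blue paths from $Y$ to $X$. Both paths at a point of $X\cap Y$ are constant, and we call such a point *idle*. All other paths are smooth embedded arcs, and their endpoints are *stations*. Red and blue arcs meet transversely, at stations and at *crossings*. After an isotopy of the plane, they meet at right angles.

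Running the red paths and then the blue paths gives a closed braid. Its writhe is $1/\pi$ times the total angle swept out by the differences of unordered pairs of particles.

A *face* is a component of the complement of the arcs. Let $m$ be the 2-chain whose multiplicity on each face is the winding number of the relay around it.

**Lemma 1.** $\operatorname{wr}=n_X(m)+n_Y(m)-e(m)$.

*Proof.* Let $\theta(\gamma,p)$ be the angle swept out by a path $\gamma$ as seen from $p$, taken to be zero if $\gamma$ is constant. For distinct paths $\gamma,\gamma'$ of one colour, deform the diagonal of the parameter square to two of its sides. This shows that $\gamma(s)-\gamma'(s)$ sweeps out the angle
$$\theta(\gamma,\gamma'(0))+\theta(\gamma',\gamma(1)).$$
For $\gamma'=\gamma$, the same expression is the total turning of the tangent of $\gamma$. To see this, apply the same deformation to the direction of $\gamma(s)-\gamma(s')$ on the triangle $s'\le s$.

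Now sum over all ordered pairs of paths of the same colour. The distinct pairs give $2\pi\operatorname{wr}$, and the equal pairs give $2\pi e(m)$ by Gauss–Bonnet. The displayed expressions add up to the angles swept out by the whole relay as seen from the points of $X$ and of $Y$. This total is $2\pi(n_X(m)+n_Y(m))$. ∎

A *digon* is a face that is a disc with two corners and no idle point.

**Lemma 2.** *If $m\ge0$ on every face, except possibly on one digon, then $\operatorname{wr}\ge0$.*

*Proof.* Only one red path and one blue path come near a digon $F$. We can therefore remove $F$ by a homotopy of closed braids, as follows.

- If both corners are crossings, push the red edge across $F$.
- If exactly one corner is a station, contract the loop $\partial F$ to the other corner, which becomes the station.
- If both corners are stations, contract $\partial F$ to an idle point.

Each move reduces the total number of crossings and stations. It changes $m$ only in a small neighbourhood of $F$, and every new face reaches outside that neighbourhood. Remove the exceptional digon first, and then continue. We arrive at a relay with the same writhe, with $m\ge0$, and with no digon.

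Suppose a bounded face $F$ has $c$ corners at crossings and $s$ corners at stations, and contains $i$ idle points. A convex corner contributes $\frac14$ to $-e(F)$ and a reflex corner contributes $-\frac14$. At a station, these corners also contribute $\frac14$ and $\frac34$ respectively to $n_X+n_Y$. So Lemma 1 reads
$$\operatorname{wr}=\sum_F m(F)\Bigl(\frac c4+\frac s2+2i-\chi(F)\Bigr).$$
The bracket is non-negative if $\chi(F)\le0$ or $i\ge1$. Otherwise $F$ is a disc with no idle point. Its edges alternate in colour and it is not a digon, so $c+s\ge4$. The bracket is again non-negative. ∎

## 3. The filtration and its invariance

### 3.1 The diagram (part 1)

Push $f(a_0),\dots,f(a_n)$ below $S^2\subset S^3$ and push $c_0,\dots,c_n$ above it, keeping their ends fixed. The lower arcs form standard cups followed by the trace of an isotopy from the identity to $f$. This trace is the braid $\beta$, so the arcs together form $K$.

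Drill the lower arcs numbered $1,\dots,n$ out of the lower ball, and add the tunnels to the upper ball as 1-handles. The common boundary of the two sides is $\Sigma$. The $\alpha$-curves bound the discs swept out by the pushing, and these cut the lower side into a ball. The blue circles bound domes over the pushed arcs $c_i$. These cut the upper side into $n+1$ balls joined by $n$ handles. Since $K$ is connected, the balls form a single chain, which is again a ball.

The knot misses all these discs, crosses $\Sigma$ at $w$ and $z$, and meets each of the two resulting balls in an unknotted arc. This proves part 1.

### 3.2 The filtration (parts 2 and 3)

Let $L(\mathbf x,\mathbf y)$ be the relay that runs from $\mathbf x$ to $\mathbf y$ along the red arcs and returns along *anticlockwise* (or constant) arcs of the blue circles. Let $m$ be its winding chain. Define
$$\ell(\mathbf x)=\operatorname{wr}L(\mathbf x,\mathbf x^0),\qquad r_k(\mathbf x)=|T(\mathbf x)\cap\{1,\dots,k\}|,\qquad \Gamma=(\ell,r_1,\dots,r_n).$$

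The products $\prod f(a_j)$ and $\prod O_i$ are contractible subsets of the configuration space. So the angle swept out along a red or blue path of configurations depends only on its endpoints. Hence $\operatorname{wr}L(\mathbf x,\mathbf y)=\ell(\mathbf x)-\ell(\mathbf y)$.

The domain $D=D(\mathbf x,\mathbf y)$ has constant multiplicity on each tube, because the $\alpha$-arc does not separate the tube. Replacing each tube by two discs gives a planar chain $D^\flat$ with $e(D^\flat)=e(D)+2n_{\mathbf h}(D)$. The difference $D^\flat-m$ is a combination of $O_1,\dots,O_n$, and each $O_i$ has $n_{\mathbf x}+n_{\mathbf y}-e=\frac12+\frac12-1=0$. Lemma 1 therefore gives
$$\delta(D)=\ell(\mathbf x)-\ell(\mathbf y).\tag{1}$$

Let $q_{n+1}$ be the origin. We can reach $q_{k+1}$ from infinity through the lower right quadrant, crossing only $a_1,\dots,a_k$. In that quadrant $\partial D$ runs forwards along $a_j$ if $j\in T(\mathbf x)\setminus T(\mathbf y)$, backwards if $j\in T(\mathbf y)\setminus T(\mathbf x)$, and otherwise not at all. Thus $D$ vanishes at $q_0$ and $q_1$, and
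$$n_{q_{k+1}}(D)=r_k(\mathbf x)-r_k(\mathbf y)\qquad(1\le k\le n).\tag{2}$$

Put $r=r_1+\dots+r_{n-1}=\sum_{i\in T}(n-i)$. The definitions now become
$$P=P(\mathbf x^0)+\ell+r,\qquad -W=-W(\mathbf x^0)+3r+r_n,\qquad A^q=\operatorname{wr}\beta+n+\ell-2r-r_n.\tag{3}$$

**Proposition 3.** *If $D(\mathbf x,\mathbf y)\ge0$, except possibly on one empty bigon $B$, then $\Gamma(\mathbf x)\ge\Gamma(\mathbf y)$ in every coordinate.*

*Proof.* For the $r_k$, this follows from (2). For $\ell$, we check the hypothesis of Lemma 2 for $L(\mathbf x,\mathbf y)$.

Outside the discs $O_i$ we have $m=D^\flat$. A region $R\ne B$ inside $O_i$ shares a blue edge with some outside region $R'\ne B$. Otherwise the red arcs alone would enclose $R$ or $R\cup B$, and disjoint arcs do not separate the plane. The blue paths run anticlockwise, so $m(R)\ge m(R')\ge0$.

Thus $m\ge0$ off $B$. The face containing $B$ either contains another region, in which case $m\ge0$ on it, or is the digon $B$ itself. ∎

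By (F1), $\partial$ does not increase $\Gamma$. By (3), it increases neither $P$ nor $-W$. Moreover $P-W=\ell+4r+r_n+\text{const}$ involves every coordinate of $\Gamma$ with a positive coefficient. So the parts of $\partial$ that preserve $\Gamma$, that preserve $(P,-W)$, and that preserve $P-W$ all coincide.

Hence $\partial^q$ is the associated graded differential of the finite filtration $P-W$, and it preserves $A^q=P+W$. This proves parts 2 and 3.

### 3.3 Invariance (part 4)

Two representatives of $\beta$ are isotopic in the left half-disc, relative to the points $z_j$. A generic isotopy passes through finitely many tangencies between a red arc and a blue circle. Between tangencies, the diagram changes by diffeomorphisms that preserve $\Gamma$. This includes twisting around a tube, which misses the blue circles.

At a tangency, a diagram $\mathcal H'$ is obtained from a diagram $\mathcal H$ by removing a small empty bigon $B$. This is done by a Hamiltonian isotopy in a small disc $U$ that contains no other region entirely. Every generator of $\mathcal H'$ is a generator of $\mathcal H$. It has the same $\Gamma$ in both diagrams, because the isotopy deforms $L(\mathbf x,\mathbf x^0)$ through closed braids.

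Consider a strip from $\mathbf x$ to $\mathbf y$ counted by any of the maps or homotopies in (F2). A homotopy inside $U$ pushes its $\alpha$-boundary onto the curves of $\mathcal H$. Outside $U$, its multiplicities are therefore those of the domain $D(\mathbf x,\mathbf y)$ of $\mathcal H$. This domain is thus non-negative off $B$, and Proposition 3 gives $\Gamma(\mathbf x)\ge\Gamma(\mathbf y)$. A change of $J$ is handled in the same way, with no $B$.

So the $\Gamma$-filtered homotopy type of $\widehat{CFK}(\mathcal H)$ depends only on $\beta$. The $\Gamma$-preserving parts of the maps and homotopies give homotopy equivalences for $\partial^q$, and they preserve $A^q$ by (3).

Finally, $\mathbf x^0$ is the only generator with $r_n=0$. It therefore spans a direct summand of the $\partial^q$-complex, on which the differential is zero and which the equivalences preserve. This proves part 4.

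## 4. The Euler characteristic (part 5)

### 4.1 A matrix of intersection numbers

Identify the left half-disc with a rectangle $Q$ in which $z_0,\dots,z_n$ lie from left to right, each $a_j$ runs straight down, and each $c_j$ runs straight up. To define the matrix we allow any braid $\beta$, and we also colour $f(a_0)$ red and $b_0$ blue.

Let $T,T'\subset\{0,\dots,n\}$ have equal size. A *state* from $T$ to $T'$ is a set of $|T|$ crossings in $Q$, one on each $f(a_j)$ with $j\in T$ and one on each $b_i$ with $i\in T'$. Let particles travel from the top edge along the blue curves to the state, and then along the red arcs to the bottom edge. The *weight* of the state is $\varepsilon\,t^{\nu}(-d)^{\lambda}$, where:

- $\varepsilon$ is the product of the local signs, which are $+1$ where a red arc leaves $O_i$ and $-1$ where it enters;
- $\nu$ is the signed number of times the particles cross $c_0,\dots,c_n$, with right to left counted positively;
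- $\lambda$ is the writhe of the motion, closed up by straight segments that preserve the left-to-right order.

Note that $(-1)^\lambda$ is the sign of the bijection $T'\to T$ defined by the state.

Let $\rho(\beta)_{T',T}$ be the sum of the weights, or zero if $|T|\ne|T'|$. States born at a tangency come in pairs of opposite weight, so $\rho(\beta)$ depends only on $\beta$. Clearly $\rho(1)$ is the identity matrix. Put
$$Z(\beta)=(t^{1/2}d)^{\operatorname{wr}\beta+n}\sum_{T\subset\{1,\dots,n\}}(-d)^{-|T|}\rho(\beta)_{T,T}.$$

When $\beta$ closes to a knot, the generators with $T(\mathbf x)=T$ correspond, by $\mathbf x\mapsto\mathbf x\cap Q$, to the states from $T$ to $T$.

**Lemma 4.** *Under this correspondence,*
$$A(\mathbf x)=A(\mathbf x^0)+\nu,\qquad A^q(\mathbf x)=\operatorname{wr}\beta+n+\lambda-|T|,\qquad (-1)^{n(n+1)/2}\operatorname{sgn}(\mathbf x)=(-1)^{\lambda+|T|}\varepsilon.$$
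*Consequently $\Omega^q_\beta=t^{A(\mathbf x^0)-(\operatorname{wr}\beta+n)/2}\,Z(\beta)$.*

*Proof.* Let $D=D(\mathbf x,\mathbf x^0)$. The two feet of each tube have equal multiplicity, so
$$n_z(D)=\sum_{j=0}^n\bigl(n_{z_j}(D^\flat)-n_{w_j}(D^\flat)\bigr).$$
This is the signed number of crossings of $\partial D^\flat$ with the arcs $c_j$, which is $\nu$.

In $L(\mathbf x,\mathbf x^0)$, the particles return from the bottom edge through the right half-plane, whereas for $\lambda$ they return through $Q$. The two returns differ by each particle $i\in T$ running once anticlockwise around the circle $a_i\cup c_i$. That particle thereby circles each of the $n-i$ particles further in. The idle particles lie outside $Q$ and contribute nothing else. So $\ell=\lambda+2r$, and (3) gives the second formula.

Finally, $\operatorname{sgn}(\mathbf x)$ is the product of three factors: $(-1)^{n(n-1)/2}$ from interleaving the tangent vectors, the permutation sign $(-1)^\lambda$, and the product of all $n$ local signs. The last factor is $(-1)^{n-|T|}\varepsilon$, since each $x_i^0$ is negative. ∎

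Anghel's polynomial [AJ, §2] is
$$\Omega'_\beta(t,d)=t^{(\operatorname{wr}\beta+n)/2}d^{\operatorname{wr}\beta}\sum_{\mathbf x}(-1)^{n-|T|}\varepsilon\,\phi(l_{\mathbf x}).$$
In the loop $l_{\mathbf x}$, the particles $i\in T$ go up beside $a_i$ to $b_i$, on to the state, and down the red arcs. Each other particle $i$ circles $q_i$ once anticlockwise in the right half-plane, linking nothing else. The character $\phi$ sends anticlockwise loops around $z_j,w_j,q_j$ to $t,t^{-1},-d$ respectively, and sends a positive half twist to $d$. Thus $\phi(l_{\mathbf x})=t^\nu d^\lambda(-d)^{n-|T|}$. Since $\operatorname{wr}\beta+n$ is even for a knot, we get, term by term,
$$\Omega'_\beta(t,-d)=Z(\beta).\tag{4}$$

### 4.2 Adding one crossing

Write subsets $T$ as words in $0$ and $1$. Let $R_i$ act on positions $i-1,i$ by the matrix $R$ given by
$$|00\rangle\mapsto|00\rangle,\qquad |10\rangle\mapsto|01\rangle,\qquad |01\rangle\mapsto t^{-1}|10\rangle+(1-t^{-1})|01\rangle,\qquad |11\rangle\mapsto-(td)^{-1}|11\rangle.$$

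**Lemma 5.** *If $d=1$ or $d=-t^{-1}$, then $\rho(\beta\sigma_i)=\rho(\beta)R_i$.*

*Proof.* The twist $\sigma_i$ moves only $a_{i-1}$ and $a_i$. Let $a_i^-$ and $a_i^+$ be very close parallel copies of $a_i$, on its left and right. Draw the two moved arcs as follows.

- The arc $\sigma_i(a_{i-1})$ runs down $a_i$ and then left along the bottom edge.
- The arc $\sigma_i(a_i)$ runs down $a_{i-1}$, right just above the bottom edge, up $a_i^-$, over $z_i$, and down $a_i^+$.

Apply $f$. All crossings of these two arcs with blue curves then lie on the four *pieces* $f(a_{i-1})$, $f(a_i^-)$, $f(a_i)$ and $f(a_i^+)$. Give a state its *direct weight* by treating the pieces as red arcs in their own right, oriented towards the bottom edge.

The true weight differs from the direct weight only if a particle lies on $f(a_{i-1})$ or $f(a_i^-)$. After reaching the bottom, that particle must still go up $f(a_i^-)$ and down $f(a_i^+)$. This is a clockwise turn around one puncture, and contributes $t^{-1}$. If $i-1\in T$, it is also a clockwise half twist with the particle at the foot of $f(a_i)$, and contributes $(-d)^{-1}$. Applying $f$ does not affect these counts, since $f$ permutes the punctures and is isotopic to the identity once they are forgotten. On $f(a_i^-)$, the reversed orientation gives a further factor $-1$.

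The cases $|00\rangle$ and $|10\rangle$ are now immediate. For $|01\rangle$, the pieces $f(a_{i-1})$, $f(a_i^-)$, $f(a_i^+)$ carry the factors $t^{-1}$, $-t^{-1}$, $1$, as required. For $|11\rangle$, they carry $-(td)^{-1}$, $(td)^{-1}$, $1$. Hence in that case
$$\rho(\beta\sigma_i)_{T',T}=-(td)^{-1}\rho(\beta)_{T',T}+\bigl(1+(td)^{-1}\bigr)E,$$
where $E$ is the sum of the weights when $f(a_{i-1})$ and $f(a_i)$ are replaced by two parallel copies of $f(a_i)$.

If $d=-t^{-1}$, the coefficient of $E$ vanishes. If $d=1$, move each of the two points on the parallel copies along its blue curve to the other copy. This involution preserves $\varepsilon$ and $\nu$ and reverses $(-1)^\lambda$, so $E=0$. ∎

### 4.3 The specialisations

Let $d=1$ or $d=-t^{-1}$. By Lemma 5, $\rho$ is the representation $\sigma_i\mapsto R_i$. Let $\operatorname{tr}_2$ be the partial trace over the second position, with weights $1$ for $|0\rangle$ and $-d^{-1}$ for $|1\rangle$. Directly from the matrix,
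$$R-t^{-1}R^{-1}=1-t^{-1},\qquad \operatorname{tr}_2(1)=1-d^{-1},\qquad \operatorname{tr}_2(R)=t^{-1}d^{-2}.$$
For the last identity, the two diagonal entries are $1-d^{-1}(1-t^{-1})$ and $t^{-1}d^{-2}$, and they differ by $(1-d^{-1})(1+(td)^{-1})=0$.

Write $Z_n$ for $Z$ on $B_{n+1}$. Then $Z_0=1$, and the three identities give
$$\begin{aligned}
d^{-1}Z_n(\gamma\sigma_i\gamma')-d\,Z_n(\gamma\sigma_i^{-1}\gamma')&=(t^{1/2}-t^{-1/2})Z_n(\gamma\gamma') &&(\gamma,\gamma'\in B_{n+1}),\\
Z_n(\gamma)&=t^{1/2}(d-1)Z_{n-1}(\gamma) &&(\gamma\in B_n),\\
Z_n(\gamma\sigma_n\gamma')&=Z_{n-1}(\gamma\gamma') &&(\gamma,\gamma'\in B_n).
\end{aligned}$$

For $d=1$, the Alexander polynomial of the closure obeys the same three rules. For $d=-t^{-1}$, the Jones polynomial of its mirror does. They are the skein relation, the rule for a split unknot, and Markov invariance. The first rule makes $Z_n$ a linear function on the Hecke algebra, so by (F3) the other two determine it from $Z_{n-1}$. Therefore
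$$Z(\beta)|_{d=1}=\Delta_K,\qquad Z(\beta)|_{d=-1/t}=V_{\overline K}.$$

Now let $d$ be a variable again. By (F1) and Lemma 4, the Euler characteristic of $\mathrm{qHFB}(\beta)$ is
$$\pm\Omega^q_\beta=\pm t^{A(\mathbf x^0)-(\operatorname{wr}\beta+n)/2}Z(\beta).$$
At $d=1$, both this expression and $Z(\beta)$ equal $\Delta_K\ne0$. So the sign is $+$ and the exponent is zero. Together with (4), this proves part 5.

## 5. Computing the invariant (Theorem B and part 6)

*Proof of Theorem B.* Suppose that $\mathbf y$ occurs in $\partial^q\mathbf x$, and let $D=D(\mathbf x,\mathbf y)$. By (F1), (1) and (2), we have $D\ge0$ and $\delta(D)=0$, and $D$ vanishes at $z,q_1,\dots,q_{n+1}$. Subtracting $\delta(D)=0$ from the index formula in (F1) gives
$$\tfrac12=e(D)+n_{\mathbf h}(D)=e(D^\flat)-n_{\mathbf h}(D).$$

A region $F$ with $c(F)$ corners at crossings and $k$ ends of red arcs on its boundary has Euler measure $\chi(F)-c(F)/4+k/2$. The multiplicities at all the ends add up to $2n_{\mathbf h}(D)$. Therefore
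$$\tfrac12=\sum_F D^\flat(F)\bigl(\chi(F)-c(F)/4\bigr).$$
Each $c(F)$ is even and positive, so some region $F$ of positive multiplicity is a disc with $c(F)=2$. It contains none of $z,q_1,\dots,q_{n+1}$.

Suppose the red side of $F$ passes around the end of a red arc. Then it returns to the crossing where it began, so the blue side is a whole circle $b_i$ with just one crossing. In that case $w_i$ is the only end of a red arc in $O_i$. This forces $z_i=z\in F$, a contradiction.

So $F$ is a bigon whose closure contains no $z_j$ and no end of a red arc. Every region that meets the closed right half-plane either contains one of $q_1,\dots,q_{n+1}$ or has one of $w_1,\dots,w_n$ on its boundary. Hence $F$ lies in the left half-plane and is an empty bigon, contrary to assumption. ∎

For part 6, consider the following diagrams, none of which has an empty bigon. The arcs are described in $Q$, and the matrices include the crossings $x_i^0$.

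| $\beta$ | $f(a_1)$ | $f(a_2)$ | matrix | $\dim\mathrm{qHFB}$ |
|---|---|---|---|---|
| $\sigma_1\in B_2$ | from $z_0$, over $z_1$ | none | $(3)$ | 3 |
| $\sigma_1\sigma_2$ | directly from $z_2$ | from $z_0$, over $z_1,z_2$ | $\begin{pmatrix}1&1\\2&3\end{pmatrix}$ | 5 |
| $\sigma_1^2\sigma_2\sigma_1^{-1}$ | from $z_0$, over $z_1$ | from $z_1$, under $z_0$, then over $z_0,z_1,z_2$ | $\begin{pmatrix}3&0\\3&3\end{pmatrix}$ | 9 |

These are the braids used in [AJ, §9]. The second is a stabilisation of the first, and the third is conjugate to the second. This completes the proof of Theorem A. ∎

## References

- [AJ] C. Anghel and A. Juhász, *Quantum braid Floer homology*, arXiv:2601.08805 (2026).
- [An1] C. Anghel, *$U_q(sl(2))$-quantum invariants from an intersection of two Lagrangians in a symmetric power of a surface*, arXiv:2111.01125.
- [An2] C. Anghel, *A globalisation of Jones and Alexander polynomials constructed from a graded intersection of two Lagrangians in a configuration space*, Ann. Inst. Fourier 75 (2025), 2609–2656; arXiv:2205.07842.
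- [B] S. Bigelow, *A homological definition of the Jones polynomial*, Geom. Topol. Monogr. 4 (2002), 29–41.
- [J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.
- [L] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006), 955–1096; correction, Geom. Topol. 18 (2014), 17–30.
- [OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004), 1027–1158.
- [OS2] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004), 58–116.
- [R] J. Rasmussen, *Floer homology and knot complements*, PhD thesis, Harvard University, 2003; arXiv:math/0306378.
- [SW] S. Sarkar and J. Wang, *An algorithm for computing some Heegaard Floer homologies*, Ann. of Math. 171 (2010), 1213–1236.
- [T] V. Turaev, *The Yang–Baxter equation and invariants of links*, Invent. Math. 92 (1988), 527–553.
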